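\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\AAA{{\mathbb{A}}}\def\CC{{\mathbb{C}}}\def\HH{{\mathbb{H}}}
\def\PP{{\mathbb{P}}}\def\QQ{{\mathbb{Q}}}\def\RR{{\mathbb{R}}}\def\ZZ{{\mathbb{Z}}}
\def\cO{{\mathcal{O}}}\def\cN{{\mathcal{N}}}\def\cS{{\mathcal{S}}}
\def\cX{{\mathcal{X}}}\def\cY{{\mathcal{Y}}}
\def\lra{{\longrightarrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}

\begin{document}

\title[Rigidity of Mori chambers of Fano manifolds]{Top forms on Cox spaces and rigidity of Mori chambers of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a smooth family of Fano manifolds, of any dimension, every wall of the Mori chamber decomposition persists to first order. We deduce that the decomposition is locally constant around any Fano manifold whose Cox ring is a complete intersection of relations of the same degree, in particular around any Fano manifold with a torus action of complexity one. This answers a question of de Fernex and Hacon for these manifolds. In general, a wall can only disappear through a generically non-reduced component of a scheme attached to it.
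\end{abstract}

\maketitle

\section{Introduction}

A complex Fano manifold is a Mori dream space \cite{bchm}: its effective cone is divided into finitely many chambers, which record its birational contractions \cite{hk}. Much of this picture is known to survive deformation. Wi\'sniewski proved that the nef cone is constant in smooth families \cite{w1,w2}. De Fernex and Hacon proved the same for the effective and movable cones, and showed that Cox rings vary in flat families, even when $\QQ$-factorial terminal singularities are allowed \cite{dfh}.

\smallskip
They asked under which conditions the whole chamber decomposition is locally constant \cite[Question 6.1]{dfh}. They proved that it is for threefolds, for $1$-canonical fourfolds and for toric varieties \cite[Theorem 6.9]{dfh}. Totaro then found terminal Fano varieties whose nef cone jumps \cite{totaro}. Constancy over a dense open subset of the base, after a base change, is known in much greater generality \cite{clz}, but says nothing about special fibres. To our knowledge, the question has remained open for smooth Fano manifolds of arbitrary dimension.

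\smallskip
The difficulty is that the models attached to the other chambers are usually singular, so that Wi\'sniewski's argument, based on the hard Lefschetz theorem, does not apply to them. We show that they nevertheless retain a trace of the smoothness of the original family.

Let $\cY\to B$ be a smooth family of Fano manifolds over a smooth irreducible base. To a divisor class $\alpha$ and a linear form $\lambda$ vanishing on it, we attach in Section \ref{sec_walls} a \emph{wall scheme} $F_{\alpha,\lambda}$, projective over $B$. The class $\alpha$ lies on a wall for the fibre $Y_b$ exactly when one of these schemes has a point over $b$.

\begin{theorem}\label{thm_main}
For every point $x$ of a wall scheme $F_{\alpha,\lambda}$, with image $b\in B$, the map of Zariski tangent spaces
$$T_xF_{\alpha,\lambda}\lra T_bB$$
is surjective. In particular, every irreducible component along which $F_{\alpha,\lambda}$ is generically reduced maps onto $B$.
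\end{theorem}

There is no assumption on the dimension, on the Picard number, or on the singularities of the birational models. The statement is false if the anticanonical class is only nef and big (Section \ref{sec_limits}). When the deformations of the Cox ring are sufficiently explicit, it gives a complete answer to the question (Theorem \ref{thm_ci}):

\begin{quote}
\emph{The Mori chamber decomposition is locally constant around any Fano manifold whose Cox ring is a complete intersection of relations of the same degree.}
\end{quote}

This covers hypersurface Cox rings, and all Fano manifolds with a torus action of complexity one. We do not settle the question for all Fano manifolds: we have not been able to exclude generically non-reduced components of wall schemes that do not dominate $B$.

The proof compares the spectrum of the relative Cox ring with a toric bundle over $\cY$. The former carries a distinguished form of top degree, and the Fano condition is exactly what makes this form regular on the latter. A Koszul complex then transfers information from one space to the other. The same mechanism applies to arbitrary smooth projective families (Theorem \ref{thm_mmp}):

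\begin{quote}
\emph{In any relative minimal model of a smooth projective family, a smooth point of the total space is a smooth point of its fibre.}
\end{quote}

\section{Walls in a family of Fano manifolds}\label{sec_walls}

We work over $\CC$, and points are closed points.

\subsection{The relative Cox ring}
Let $\cY\to B$ be a smooth projective morphism with Fano fibres, with $B$ smooth and irreducible. After replacing $B$ by a connected affine \'etale neighbourhood of any given point, we may and will assume the following.
\begin{itemize}
\item There are line bundles $L_1,\dots,L_\rho$ on $\cY$ which restrict to a basis of $\Pic(Y_b)$ for every $b$. For $D\in M:=\ZZ^\rho$ we write $\cO(D)$ for the corresponding tensor product.
\item $\omega_\cY\simeq\cO(K)$ for some $K\in M$.
\end{itemize}
Let $T=\Spec\CC[M]$, and let
$$U=\Spec_\cY\bigoplus_{D\in M}\cO(D),\qquad R=\cO(U)=\bigoplus_{D\in M}H^0(\cY,\cO(D)).$$
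Thus $U$ is a $T$-torsor over $\cY$, and $R_0=\cO(B)$. We will use two known facts (see \cite[Corollary 1.3.2]{bchm} for the first, and \cite[Theorem 1.1 and Proposition 6.4]{dfh} for the second).

\begin{prop}\label{prop_flat}
The ring $R$ is finitely generated. For each $D\in M$, the number $h^0(Y_b,\cO(D))$ does not depend on $b$.
\end{prop}

By base change, $R$ is flat over $B$ and its fibre at $b$ is $\Cox(Y_b)$. In particular the effective cone of $Y_b$ is constant. We call $\cS=\Spec R$ the \emph{Cox space} of the family, and denote its fibres by $S_b$. Since $M$ contains ample classes, $U$ is an open subset of $\cS$.

\subsection{Wall schemes}
The \emph{orbit cone} $c(z)\subset M_\RR$ of a point $z\in\cS$ is spanned by the degrees of the homogeneous elements of $R$ that do not vanish at $z$. There are finitely many orbit cones, and a face of the orbit cone of a point of $S_b$ is again the orbit cone of a point of $S_b$.

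The Mori chamber decomposition of the effective cone of $Y_b$ is the GIT fan of the action of $T$ on $S_b$ \cite{hk}. The cone of this fan that contains a class $\alpha$ in its relative interior is the intersection of the orbit cones of $S_b$ containing $\alpha$ \cite{bh}. Therefore the union of the cones of positive codimension of the fan is
$$\Sigma_b=\bigcup_{z\in S_b,\ \dim c(z)<\rho}c(z).$$
This union of walls determines the decomposition, and it is determined by its nonzero integral points.

For a nonzero $\lambda\in M^\vee$, let $I_\lambda\subset R$ be the ideal generated by the $R_D$ with $\lambda(D)\ne0$. Then $\cS^\lambda=\Spec R/I_\lambda$ is the fixed scheme of the one-parameter subgroup $\lambda$ of $T$. For a nonzero $\alpha\in M$ with $\lambda(\alpha)=0$, the \emph{wall scheme} is
$$F_{\alpha,\lambda}=\Proj\bigoplus_{m\ge0}(R/I_\lambda)_{m\alpha}.$$
It is projective over $B$. It is also the good quotient by $T$ of the $\alpha$-semistable locus of $\cS^\lambda$, whose points are the $z$ such that $\alpha\in c(z)\subset\lambda^\perp$. Since good quotients are surjective, we get:

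\begin{lemma}\label{lem_wall}
A nonzero class $\alpha\in M$ belongs to $\Sigma_b$ if and only if $b$ lies in the image of $F_{\alpha,\lambda}$ for some $\lambda$. This image is closed in $B$.
\end{lemma}

\section{Top forms and functions without critical points}

The next statement is our main tool. The complex defined by a one-form without zeros is familiar from \cite{gl}, and the use of a vanishing theorem to descend from a resolution is in the spirit of \cite{kovacs}. Note that $p$ is not required to be proper.

\begin{prop}\label{prop_key}
Let $S=\Spec R$ be an affine variety, and let
$$W\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }S$$
be birational morphisms, with $W$ and $Z$ smooth. Let $t$ be a rational function which is regular on both $S$ and $W$, such that $dt$ has no zero on $W$. Suppose that there are a line bundle $\cN$ on $Z$ and a nonzero section $\eta$ of $\omega_Z\otimes\cN$ such that:
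\begin{enumerate}
\item $H^0(Z,\omega_Z\otimes\cN)=R\eta$, and $H^i(Z,\omega_Z\otimes\cN)=0$ for $i>0$;
\item $\eta$ is a section of the subsheaf $p^*\omega_W\otimes\cN$.
\end{enumerate}
Then $dt$ is nonzero on the Zariski tangent space $T_zS$, for every $z\in S$.
\end{prop}

\begin{proof}
Let $m=\dim Z$. Consider the complex
$$C_Z=\big[\cO_Z\xrightarrow{dt\wedge}\Omega^1_Z\xrightarrow{dt\wedge}\cdots\xrightarrow{dt\wedge}\omega_Z\big],$$
placed in degrees $-m,\dots,0$, and the similar complex $C_W$. The section $\eta$ defines a hypercohomology class $[\eta]\in\HH^0(Z,C_Z\otimes\cN)$.

Since $dt$ has no zero on $W$, the complex $C_W$ is a bounded exact complex of vector bundles. Hence $p^*C_W\otimes\cN$ is exact as well. Pulling back forms gives a morphism of complexes $p^*C_W\otimes\cN\to C_Z\otimes\cN$, and by (2) the class $[\eta]$ comes from the source. We conclude that
\begin{equation}\label{eq_zero}
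[\eta]=0.
\end{equation}

Now suppose that $dt$ vanishes on $T_zS$, which means that $t-t(z)\in\mathfrak m_z^2$. Choose a closed embedding $S\subset\AAA^N$. Then $t$ is the restriction of a polynomial $f$ whose partial derivatives $\partial_1f,\dots,\partial_Nf$ all vanish at $z$.

Contraction identifies $\Omega_Z^{m-j}$ with $\wedge^jT_Z\otimes\omega_Z$. Up to signs depending only on $j$, this identifies $C_Z$ with the Koszul complex of $dt:T_Z\to\cO_Z$, tensored by $\omega_Z$. By the chain rule, $dt$ factors as
$$T_Z\xrightarrow{\ dq\ }\cO_Z^{N}\xrightarrow{(\partial_1f,\dots,\partial_Nf)}\cO_Z.$$
The exterior powers of $dq$ therefore give a morphism of complexes
$$C_Z\otimes\cN\lra K^\bullet,$$
equal to the identity in degree zero, where $K^\bullet$ is the Koszul complex of the sequence $\partial_1f,\dots,\partial_Nf$ with coefficients in $\omega_Z\otimes\cN$.

Each term of $K^\bullet$ is a direct sum of copies of $\omega_Z\otimes\cN$. By (1), the hypercohomology of $K^\bullet$ is thus computed by its global sections, and
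$$\HH^0(Z,K^\bullet)=R\eta/(\partial_1f,\dots,\partial_Nf)\eta\simeq R/(\partial_1f,\dots,\partial_Nf).$$
The class $[\eta]$ is sent to $1$, which is nonzero because all the $\partial_if$ lie in $\mathfrak m_z$. This contradicts (\ref{eq_zero}).
\end{proof}

\subsection*{Minimal models of smooth families}
Here is a first application, independent of the rest of the paper. For two birational projective varieties over $B$, we write $K_\cY\ge K_\cX$ when the difference of the pull-backs of compatible canonical divisors to a common resolution is effective. This holds when $\cX$ is obtained from $\cY$ by steps of a relative minimal model program.

\begin{theorem}\label{thm_mmp}
Let $\cY\to B$ be any smooth projective morphism of smooth varieties. Let $\cX$ be a klt variety, projective over $B$ and birational to $\cY$ over $B$, such that $K_\cY\ge K_\cX$. Then $T_x\cX\to T_bB$ is surjective for every $x\in\cX$ with image $b$. In particular $\cX\to B$ is smooth at every smooth point of $\cX$.
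\end{theorem}

\begin{proof}
Let $t$ be a function near $b$ with $dt(b)\ne0$. We must show that $dt$ is nonzero on $T_x\cX$. After shrinking $B$, we may assume that $t$ is regular and that $dt$ has no zero on $B$, hence none on $\cY$.

Let $q:Z\to\cX$ be a log resolution admitting a morphism $p:Z\to\cY$, and write $K_Z=q^*K_\cX+A$. The divisor $\lceil A\rceil$ is effective and $q$-exceptional, so $q_*\cO_Z(\lceil A\rceil)=\cO_\cX$. The higher direct images vanish by the Kawamata--Viehweg theorem. Define $\cN$ by $\omega_Z\otimes\cN=\cO_Z(\lceil A\rceil)$, and let $\eta$ be the canonical section. Since $K_\cY\ge K_\cX$, we have
$$K_Z-p^*K_\cY\le A\le\lceil A\rceil,$$
so $\eta$ is a section of $p^*\omega_\cY\otimes\cN$. It remains to apply Proposition \ref{prop_key} over an affine neighbourhood of $x$, with $W=\cY$.
\end{proof}

\section{First order rigidity of the walls}

We return to the setting of Section \ref{sec_walls}. To reach all the walls at once, we apply Proposition \ref{prop_key} to the Cox space itself. Auxiliary bundles over a Fano variety were already used by Brown to study the singularities of its Cox ring \cite{brown}.

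\begin{theorem}\label{thm_cox}
Let $\cS$ be the Cox space of a smooth family of Fano manifolds over $B$. Then $T_z\cS\to T_bB$ is surjective for every $z\in\cS$ with image $b$.
\end{theorem}

The proof takes the next three paragraphs.

\subsection*{Construction of $W$ and $Z$}
The relatively ample classes form an open convex cone in $M_\RR$, which contains $-K$. We can therefore choose globally generated classes $A_1,\dots,A_s\in M$ spanning a cone $\Gamma$ of dimension $\rho$, with $-K$ in its interior. Let $X$ be a toric resolution of the affine toric variety $\Spec\CC[\Gamma\cap M]$. The rays of its fan are contained in the dual cone $\Gamma^\vee$. We let
$$W=U\times^TX$$
be the associated bundle over $\cY$, with fibre $X$. It is smooth over $B$, and contains $U$ as a dense open subset. It is proper over
$$W_0=\Spec_\cY\bigoplus_{D\in\Gamma\cap M}\cO(D).$$

Choose finitely many generating sections for each $\cO(A_i)$, say $y_1,\dots,y_r\in R$ altogether. They generate a sheaf of $\cO_\cY$-algebras which contains $\cO(D)$ for every $D$ in the semigroup spanned by the $A_i$. Since $\Gamma\cap M$ is a finite union of translates of this semigroup, the induced morphism $W_0\to\cY\times\AAA^r$ is finite. So $W\to B\times\AAA^r$ is proper.

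The same functions define a morphism $\cS\to B\times\AAA^r$, and the two morphisms agree on $U$. Let $Z$ be a resolution of the closure of $U$ in
$$W\times_{B\times\AAA^r}\cS,$$
chosen to be an isomorphism over $U$. We obtain birational morphisms $p:Z\to W$ and $q:Z\to\cS$, and $q$ is proper.

\subsection*{Construction of $\eta$}
Let $e_1,\dots,e_\rho$ be local generators of $L_1,\dots,L_\rho$. They are functions on $U$, which trivialize the torsor, and for $D\in M$ the monomial $e^D$ is the character $D$ on the fibres. Let $\eta_0$ be the local generator of $\omega_\cY$ that corresponds to $e^K$ under the isomorphism $\omega_\cY\simeq\cO(K)$. Set
$$\eta=e^{-K}\,\eta_0\wedge\frac{de_1}{e_1}\wedge\cdots\wedge\frac{de_\rho}{e_\rho}.$$
If the $e_i$ are multiplied by units of $\cO_\cY$, the product $e^{-K}\eta_0$ does not change, and the $de_i/e_i$ change by one-forms on $\cY$, which are killed by $\eta_0$. So $\eta$ is a global top form on $U$, without zeros.

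The components of $W\setminus U$ correspond to the primitive generators $v$ of the rays of the fan of $X$. The order of $\eta$ along such a component is
$$\langle -K,v\rangle-1.$$
Since $v$ is a nonzero element of $\Gamma^\vee$ and $-K$ is interior to $\Gamma$, the integer $\langle -K,v\rangle$ is positive. Hence $\eta$ is regular on $W$.

\subsection*{Conclusion}
We check the hypotheses of Proposition \ref{prop_key} with $\cN=\cO_Z$. Condition (2) holds because $\eta$ is regular on $W$. In particular $R\eta\subset H^0(Z,\omega_Z)$. Conversely, a top form on $Z$ restricts on $U$ to $g\eta$ for some $g\in\cO(U)=R$. So $H^0(Z,\omega_Z)=R\eta$. As $\cS$ is affine and $q$ is proper and birational, the Grauert--Riemenschneider theorem \cite{gr} gives $H^i(Z,\omega_Z)=0$ for $i>0$. This is condition (1).

Let $t$ be a function on $B$ with $dt(b)\ne0$. All our constructions commute with shrinking $B$, so we may assume that $dt$ has no zero on $B$. It then has no zero on $W$, which is smooth over $B$. By Proposition \ref{prop_key}, $dt$ is nonzero on $T_z\cS$. Thus no nonzero linear form on $T_bB$ vanishes on the image of $T_z\cS$, and Theorem \ref{thm_cox} is proved. \qed

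\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $z\in\cS^\lambda$ be an $\alpha$-semistable point above $x$. The one-parameter subgroup $\lambda$ acts on $T_z\cS$, and the surjection $T_z\cS\to T_bB$ is equivariant for the trivial action on the target. So its restriction to the invariant subspace is still surjective. An invariant tangent vector is a homomorphism $R\to\CC[\varepsilon]/(\varepsilon^2)$ which kills $R_D$ whenever $\lambda(D)\ne0$, that is, a tangent vector to $\cS^\lambda$. We have shown that
\begin{equation}\label{eq_fixed}
T_z\cS^\lambda\lra T_bB\quad\text{is surjective.}
\end{equation}
This map factors through $T_xF_{\alpha,\lambda}$, which proves the first assertion.

If $F_{\alpha,\lambda}$ is generically reduced along a component, it is smooth at a general point of this component. There the projection to $B$ is a submersion, so the component dominates $B$. Being projective over $B$, it maps onto $B$.
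\end{proof}

Together with Lemma \ref{lem_wall}, this shows that the Mori chamber decomposition is constant as soon as the wall schemes are generically reduced.

\section{Complete intersection Cox rings}

Theorem \ref{thm_main} is most effective for a family containing all the deformations of a given manifold. When the Cox ring is a complete intersection, such a family is obtained by varying the coefficients of the relations.

\begin{theorem}\label{thm_ci}
Let $\cY\to B$ be a smooth family of Fano manifolds, and let $0\in B$. Suppose that
$$\Cox(Y_0)=\CC[x_1,\dots,x_N]/(f_1,\dots,f_c),$$
where the $x_i$ are nonconstant homogeneous elements, and $f_1,\dots,f_c$ is a regular sequence of homogeneous polynomials of the same degree $\delta\in M$. Then the Mori chamber decomposition of $Y_b$ is constant for $b$ in a neighbourhood of $0$.
\end{theorem}

The Cox ring of a smooth projective rational variety with a torus action of complexity one is a complete intersection of trinomials of the same degree \cite{hs,adhl}. So the theorem applies to all such Fano manifolds. The nearby fibres are not required to carry a torus action.

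\medskip
The degrees of the $x_i$ are nonzero and effective, so some one-parameter subgroup of $T$ has positive weights on all of them. In particular the space $P$ of $c$-tuples of polynomials of degree $\delta$ is finite dimensional. Let $\cS'\subset\AAA^N\times P$ be the universal zero scheme. We denote its fibre over $g\in P$ by $S'_g$, and let $f=(f_1,\dots,f_c)$.

\begin{lemma}\label{lem_universal}
Over some affine neighbourhood $P^\circ$ of $f$, the scheme $\cS'$ is the Cox space of a smooth family of Fano manifolds. For $b$ near $0$, the $T$-variety $S_b$ is isomorphic to $S'_g$ for some $g\in P^\circ$.
\end{lemma}

\begin{proof}
Let $U'\subset\cS'$ be the $(-K)$-semistable locus, and $\cY'$ its good quotient, which is projective over $P$. Since $-K$ is ample on $Y_0$, the fibre $U'_f$ is the universal torsor of $Y_0$, and its complement in $S'_f$ has codimension at least two \cite{hk,adhl}.

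Consider the points of $U'$ where the stabilizer is nontrivial, or where the Jacobian matrix of the equations with respect to the $x_i$ has rank less than $c$. They form a closed invariant subset. Its image in $\cY'$, and then in $P$, is closed and does not contain $f$. Over the complement, $U'\to\cY'$ is a $T$-torsor and $\cY'$ is smooth over the base. After shrinking again, the fibres of $\cY'$ are Fano manifolds. Their Picard groups are identified with $M$, since this is so over $f$ and since these groups coincide with the second integral cohomology groups. We may also assume that $\omega_{\cY'}\simeq\cO(K)$.

The fibres of $\cS'$ and of $\cS'\setminus U'$ over $P$ are cones for a grading with positive weights, so their dimensions are upper semicontinuous. Over a small enough neighbourhood $P^\circ$ of $f$, the scheme $\cS'$ is therefore a complete intersection in which $\cS'\setminus U'$ has codimension at least two. Being Cohen--Macaulay, it satisfies $\cO(\cS')=\cO(U')$. So it is the Cox space of $\cY'$.

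For the second assertion, lift the $x_i$ to homogeneous elements of $R$. By Proposition \ref{prop_flat} and Nakayama's lemma, they generate $R$ after shrinking $B$. Since $R_\delta$ is flat over $B$, the $f_j$ lift to relations of degree $\delta$ among these generators. For $b$ near $0$ we thus get a point $g\in P^\circ$ and an equivariant closed embedding $S_b\subset S'_g$. Both are spectra of Cox rings, hence integral, and both have dimension $N-c$. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ci}]
By Lemma \ref{lem_universal}, it is enough to prove that $\Sigma_g$ does not depend on $g\in P^\circ$. Let $\alpha\in\Sigma_g$ be nonzero and integral. Choose $z\in S'_g$ and $\lambda\ne0$ such that $\alpha\in c(z)\subset\lambda^\perp$.

If all the monomials of degree $\delta$ vanish at $z$, then $z$ belongs to $S'_h$ for every $h\in P^\circ$, with the same orbit cone. So $\alpha\in\Sigma_h$ for every $h$.

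Otherwise, evaluation at $z$ is a surjective linear map $P\to\CC^c$. Let $E\subset\AAA^N$ be the coordinate subspace fixed by $\lambda$. The fixed scheme $(\cS')^\lambda$ is cut out in $E\times P^\circ$ by $c$ equations, whose differentials at $(z,g)$ are independent in the directions of $P$. So it is smooth at this point. By (\ref{eq_fixed}), its projection to $P^\circ$ is a submersion there. Since $\alpha$-semistability is an open condition, the image of $F_{\alpha,\lambda}$ contains a nonempty open subset of $P^\circ$. By Lemma \ref{lem_wall} it is the whole of $P^\circ$, and again $\alpha\in\Sigma_h$ for every $h$.
\end{proof}

\medskip\noindent{\it Remark.} The same proof works for relations of different degrees $\delta_1,\dots,\delta_c$, provided that the common zero set in $\AAA^N$ of the monomials of degree $\delta_j$ does not depend on $j$.

\section{On the remaining case}\label{sec_limits}

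We end with two classical families over the affine line, with coordinate $t$. The first shows that the Fano hypothesis in Theorem \ref{thm_main} is sharp. The second shows why a first order statement cannot be integrated without further input.

\subsection*{A weak Fano family}
Let $a\ge2$. Give the variables $x_0,\dots,x_a$ the degree $(1,0)$, the variables $v_0,\dots,v_a$ the degree $(0,1)$, and $w$ the degree $(1,1)$. Consider the hypersurface
$$x_0v_0+\cdots+x_av_a+tw=0.$$
The quotient of the open subset where $x\ne0$ and $(v,w)\ne0$ is a smooth family of $\PP^a$-bundles over $\PP^a$, whose Cox space is this hypersurface. For $t\ne0$ the fibre is $\PP^a\times\PP^a$. For $t=0$ the class $-K=(a+1,a+1)$ is nef and big, and contracts the section $v=0$. The wall scheme for $\alpha=(1,1)$ and $\lambda=(1,-1)$ is $\Proj\CC[t][w]/(tw)$, the reduced point $t=0$. So this wall disappears to first order.

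\subsection*{A Fano family with a second order degeneration}
Let $m\ge2$. Give $x_0,\dots,x_m$ the degree $H$, give $v_0,\dots,v_m$ the degree $H-E$, and give $e$ the degree $E$. These are the Cox coordinates of the blow-up of $\PP^{2m+1}$ along a $\PP^m$. The equation
$$x_1v_1+\cdots+x_mv_m+tx_0v_0+ev_0^2=0$$
is linear in $(x,e)$, with coefficients that never vanish simultaneously when $v\ne0$. It therefore defines a smooth family of $\PP^m$-bundles over $\PP^m$. They are Fano, since
$$-K=(m+1)H+(m-1)(H-E).$$
With $y_i=ev_i$, the class $H$ contracts the fibres onto the quadrics
$$x_1y_1+\cdots+x_my_m+tx_0y_0+y_0^2=0,$$
which are smooth for $t\ne0$ and have a node for $t=0$. The relative singular scheme of this family of quadrics is $\Spec\CC[t]/(t^2)$. Its tangent space surjects onto that of the base, and yet it lies over a single point.

\medskip
In this example the chambers do not jump. But it shows that the models of a smooth family of Fano manifolds can degenerate at the second order. The question of de Fernex and Hacon, for Fano manifolds, is now equivalent to asking whether a wall can disappear in this way.

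\end{document}
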